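\documentclass[12pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\qd}{q_\Diamond}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{Hecke operators and mass equidistribution on modular curves of level $N$}
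\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hu's theorem that the mass of a holomorphic newform of weight $k$ and level $q$ equidistributes on a fixed modular curve $Y_0(N)$ as $qk\to\infty$. Levels with a large square factor are handled by the spectral gap of Hecke operators. This removes the explicit computations with highly ramified representations from the problem. The case $N=1$ is not assumed.
\end{abstract}
\maketitle

\section{Introduction}

Fix a positive integer $N$. The curve $Y_0(N)=\Gamma_0(N)\backslash\HH$ carries the hyperbolic measure $d\mu=y^{-2}dx\,dy$. A holomorphic newform $f$ of even weight $k$ on $\Gamma_0(q)$, with $N\mid q$, gives it a second measure $\mu_f$. We compare the two through
\[
\mu_f(\phi)=\int_{\Gamma_0(q)\backslash\HH}\phi(z)\,y^k|f(z)|^2\,d\mu(z),
\qquad
D_f(\phi)=\frac{\mu_f(\phi)}{\mu_f(1)}-\frac{\mu(\phi)}{\mu(1)}.
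\]

\begin{theo}[Hu \cite{Hu}]\label{main}
For every bounded continuous function $\phi$ on $Y_0(N)$, we have $D_f(\phi)\to0$ along any sequence of such newforms with $qk\to\infty$.
\end{theo}

For $N=1$ this holomorphic form of quantum unique ergodicity is due to Holowinsky and Soundararajan \cite{Ho,HS,So} when $q=1$, to Nelson \cite{Ne11} when $q$ is squarefree, and to Nelson, Pitale and Saha \cite{NPS} for all $q$. The last paper evaluates ramified Rankin--Selberg integrals case by case and analyzes the Fourier coefficients of $f$ at every cusp of $\Gamma_0(q)$. Hu's proof uses both results. It adds estimates for local integrals of three ramified representations and for Fourier coefficients of Eisenstein series of level $N$. Nelson \cite{Ne25} has since found a soft bound for local triple product integrals, which can replace Hu's local estimates. That bound loses a constant at each ramified place, so it leaves the other ingredients in place.

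The proof below uses none of these ingredients, nor weak subconvexity, nor any earlier case of Theorem \ref{main}. Put $Q=qk$, and let $\qd^2$ be the largest square dividing $q$. Let $\lambda(n)$ be the Hecke eigenvalues of $f$, normalized so that $|\lambda(p)|\le2$, and define $\delta_f\in[0,1]$ by
\[
\sum_{p\le Q}\frac{(|\lambda(p)|-1)^2}{p}=\delta_f\sum_{p\le Q}\frac1p .
\]
We deduce Theorem \ref{main} from three inequalities.

\begin{theo}\label{first}
If $\phi\in C_c^\infty(Y_0(N))$, then $D_f(\phi)\ll_\phi \qd^{-1/3}$.
\end{theo}

No power of $\log Q$ is lost here. So we may suppose that $\qd$ is bounded and then, after enlarging $N$, that
\begin{equation}\label{star}
q=Nq',\qquad q'\text{ squarefree},\qquad (q',N)=1.
\end{equation}

\begin{theo}\label{second}
Assume \eqref{star}. If $\phi$ is a Maass cusp form or an incomplete Eisenstein series on $Y_0(N)$, then
$D_f(\phi)\ll_\phi(\log Q)^{-1/4+8\sqrt{\delta_f}}$.
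\end{theo}

\begin{theo}\label{third}
Assume \eqref{star}. If $\phi(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\Psi(\Im\gamma z)e^{2\pi il\Re\gamma z}$, with $\Psi\in C_c^\infty(\R^+)$ and $l$ a nonzero integer, then
$D_f(\phi)\ll_{\phi,\epsilon}(\log Q)^{-\delta_f+\epsilon}$.
\end{theo}

Section 2 lists the results we quote and shows that mass does not escape into the cusps. Sections 3, 4 and 5 prove one inequality each, and Section 5 ends with the proof of Theorem \ref{main}.

The main new step is the proof of Theorem \ref{first}. Translate both $f$ and $\phi$ by an adelic matrix of determinant about $\qd$. By Schur's lemma, the mass of the translate of $f$ may be replaced by a combination of functions of level $1$ or $p$ at each $p\mid\qd$. The translate of $\phi$ may then be averaged down to the same level, which amounts to applying a Hecke operator to $\phi$. A second simplification concerns Theorem \ref{third}. It makes every limit measure invariant under horizontal translations, and that already determines the limit. So the sieve argument needs only one cusp of $\Gamma_0(N)$ and has no main term.

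Several ideas come from earlier work. A power saving in $\qd$ was first obtained, for $N=1$, in \cite{NPS}, where \S1.6 notes an analogy with Heegner points of large conductor. Nelson \cite{Ne18} remarks that unbalanced newvectors are the easier case. Both papers reach that case through the triple product formula. The balanced translate of the newvector appears in work of Marshall \cite{Ma} and Saha \cite{Sa} on sup norms. The dichotomy between Theorems \ref{second} and \ref{third} is that of \cite{HS}. Iwaniec showed that weak subconvexity can be avoided in it; see \cite[\S4]{LMR}. The proof of Theorem \ref{third} combines the Poincar\'e series of \cite{LS}, the sieve idea of \cite{Ho} and the use of Atkin--Lehner operators in \cite{Ne11}.

\section{Notations and preliminary results}

\subsection{Basic definitions}
We write $\tau(n)$ and $\omega(n)$ for the numbers of divisors and of prime divisors of $n$, and use $C^{\omega(n)}\ll n^\epsilon$ freely. Implied constants may depend on $\epsilon$. A superscript $(M)$ on an $L$-function removes the Euler factors at $p\mid M$. The group $\Gamma_\infty$ is the stabilizer of $\infty$ in $\SL_2(\Z)$, and
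\[
\hgt(z)=\max_{\gamma\in\SL_2(\Z)}\Im\gamma z .
\]
The $\lambda(n)$ are real and satisfy Deligne's bound $|\lambda(n)|\le\tau(n)$. For $i\ge1$ we have $\lambda(p^i)^2=p^{-i}$ if $p\,\|\,q$, and $\lambda(p^i)=0$ if $p^2\mid q$.

Let $G=\mathrm{PGL}_2$, let $B$ be its upper triangular subgroup, and put $u(x)=\mat1x01$ and $a(y)=\mat y001$. Let $K=\prod_vK_v$ be the standard maximal compact subgroup of $G(\A)$, and let $K(p^c)\subset K_0(p^c)\subset K_p$ be the usual congruence subgroups. Compact groups and $X=G(\Q)\backslash G(\A)$ carry invariant probability measures. Functions on $Y_0(N)$ are the functions on $X$ fixed by $\SO(2)K_0(N)$, where $K_0(N)=\prod_pK_0(p^{\ord_pN})$.

The form $f$ corresponds to a unit vector $\varphi_f=\otimes_v\varphi_{f,v}$ in a cuspidal representation $\pi\subset L^2(X)$, and
\[
D_f(\phi)=\int_X|\varphi_f|^2\phi-\int_X\phi .
\]
We realize $\pi_v$ in its Kirillov model for the standard additive character $\psi$ (see \cite{Bu}). This is a unitary representation inside $L^2(\Q_v^\times,d^\times y)$, with $(u(x)a(t)\xi)(y)=\psi(xy)\xi(ty)$. Up to a scalar, $\varphi_{f,p}$ equals $\lambda(p^i)p^{-i/2}$ on $p^i\Z_p^\times$ for $i\ge0$ and vanishes elsewhere. If $p^c\,\|\,q$, it is an eigenvector of the Atkin--Lehner element $\mat01{p^c}0$, so
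\begin{equation}\label{AL}
\mat01{p^m}0\varphi_{f,p}=\pm\,a(p^{c-m})\varphi_{f,p}\qquad(m\in\Z).
\end{equation}
The vector $\varphi_{f,\infty}$ is supported on $y>0$, where it equals $w(y)=\bigl((4\pi y)^ke^{-4\pi y}/\Gamma(k)\bigr)^{1/2}$. We have
\begin{equation}\label{gamma}
\int_0^\infty w(y)^2y^s\,\frac{dy}y=\frac{\Gamma(k+s)}{(4\pi)^s\Gamma(k)}\ll k^s\qquad(-1\le s\le1).
\end{equation}

\subsection{Quoted results}\label{quoted}
\subsubsection*{Matrix coefficients}
Consider the action of $G(\Q_p)$ on the orthogonal complement in $L^2(X)$ of the characters $\chi\circ\det$, or on a local component of a cuspidal representation. If $\xi,\xi'$ are fixed by open subgroups of index $i,i'$ in $K_p$, then
\begin{equation}\label{MC}
|\langle g\xi,\xi'\rangle|\ll (ii')^{1/2}p^{-3m/8}\|\xi\|\|\xi'\|\qquad(g\in K_pa(p^m)K_p,\ m\ge0),
\end{equation}
with an absolute constant. This is \cite{CHH} and \cite[Lemma 9.1]{Ve}, combined with the bound $7/64<1/8$ of \cite{KS} towards the Ramanujan conjecture.

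\subsubsection*{Multiplicative functions}
For multiplicative $\alpha$ with $0\le\alpha\le\tau^4$, put
\[
P_x(\alpha)=\exp\sum_{p\le x}\frac{\alpha(p)-1}p .
\]
Uniformly in $\alpha$ and in $1\le l\le x$, we have
\begin{align}
\sum_{n\le x}\alpha(n)&\ll xP_x(\alpha),\label{shiu}\\
\sum_{n\le x}\alpha(n)\alpha(n+l)&\ll x(\log2x)^\epsilon P_x(\alpha)^2.\label{sieve}
\end{align}
See \cite{Sh} for the first bound, and \cite[Corollary 2 and the remark before it]{He} for the second. By Mertens' theorem, $P_x(\alpha)\asymp P_{x'}(\alpha)$ when $\log2x\asymp\log2x'$, and for all $x,x'\ge1$
\begin{equation}\label{slow}
P_x(\alpha)\ll(x/x'+x'/x)^\epsilon P_{x'}(\alpha).
\end{equation}

\subsubsection*{The adjoint $L$-function}
The function $L(s,\Ad\pi)$ is entire, with analytic conductor $Q^{O(1)}$. The representation $\Ad\pi$ of $\GL_3$ is cuspidal unless $f$ has complex multiplication, that is, unless $\pi\cong\pi\otimes\chi_D$ for some fundamental discriminant $D<0$ \cite{GJ}. In that case $L(s,\Ad\pi)$ is $L(s,\chi_D)$ times the $L$-function of a cusp form on $\GL_2$, and
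\begin{equation}\label{CM}
|D|\le4\qd .
\end{equation}
Indeed, if $p^2\nmid q$ then a ramified twist raises the conductor of $\pi_p$, so $p\nmid D$.

There is an absolute $c_0>0$ such that a cuspidal $L$-function on $\GL_2$ or $\GL_3$ over $\Q$, of analytic conductor $C$, has no zero in $[1-c_0/\log C,1]$ \cite{GHL,HR,Ba}. By Siegel's theorem, a real zero $\beta$ of $L(s,\chi_D)$ satisfies $1-\beta\gg|D|^{-\epsilon}$.

\subsubsection*{The triple product formula}
Let $\phi=\otimes_v\phi_v$ be a unit vector, fixed by $K_p$ for $p\nmid q$, in a cuspidal representation $\sigma\subset L^2(X)$. Ichino's formula \cite{Ic} gives
\begin{equation}\label{ichino}
\Bigl|\int_X|\varphi_f|^2\phi\Bigr|^2\ll
\frac{|L^{(q)}(\frac12,\pi\times\pi\times\sigma)|}{L^{(q)}(1,\Ad\pi)^2L^{(q)}(1,\Ad\sigma)}\prod_{v\mid q\infty}|I_v| .
\end{equation}
Here $I_v=\int_{G(\Q_v)}|\langle g\varphi_{f,v},\varphi_{f,v}\rangle|^2\langle g\phi_v,\phi_v\rangle\,dg$, with unit local vectors and $\vol(K_p)=1$. We need only one exact value \cite[Lemma 4.4]{Ne11}: if $p\,\|\,q$ and $\phi_p$ is fixed by $K_p$, then
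\begin{equation}\label{steinberg}
I_p=\frac{L_p(\frac12,\pi\times\pi\times\sigma)}{p\,L_p(1,\Ad\sigma)} .
\end{equation}

\subsection{The Rankin--Selberg residue}
Let $R$ be the residue at $s=1$ of
\[
Z(s)=\sum_{(n,q)=1}\frac{\lambda(n)^2}{n^s}=\frac{\zeta^{(q)}(s)}{\zeta^{(q)}(2s)}L^{(q)}(s,\Ad\pi).
\]
Thus $R\le L^{(q)}(1,\Ad\pi)$. The next lemma is a standard consequence of the zero-free region; compare \cite[Lemma 2]{HS}.

\begin{lem}\label{residue}
For $x\ge Q$ we have $P_x(\lambda^2)\ll\qd^\epsilon R$.
\end{lem}

\begin{proof}
Put $\ell=\log x$, $s_1=1+1/\ell$ and $L(s)=L(s,\Ad\pi)$. The Euler product gives $P_x(\lambda^2)\asymp(s_1-1)Z(s_1)$, since $\lambda(p)^2\le1/p$ for $p\mid q$. The factors at $p\mid q$ together change by a bounded ratio on $[1,s_1]$, since $\sum_{p\mid q}\log p\le\ell$. So it suffices to prove $L(s_1)\ll\qd^\epsilon L(1)$.

The Dirichlet coefficients of $\log(\zeta L)$ at powers of primes $p\nmid q$ are nonnegative. Hence the Hadamard product \cite[Theorem 5.6]{IK} gives
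\begin{equation}\label{zeros}
\sum_\rho\Re\frac1{s-\rho}=\frac{L'}{L}(s)+O(\ell)\le\frac1{s-1}+O(\ell)\qquad(1<s\le s_1),
\end{equation}
where $\rho$ runs over the nontrivial zeros of $L$. Take $s=1+\eta/\ell$, with $\eta$ a small absolute constant. We see that at most one zero $\beta$, counted with multiplicity, lies within $\eta^2/\ell$ of $1$. It must be real. By \S\ref{quoted} it can only be a zero of $L(s,\chi_D)$, so $1-\beta\gg\qd^{-\epsilon}$.

Every other zero satisfies $\Re(s-\rho)^{-1}\ll\Re(s_1-\rho)^{-1}$ for $1\le s\le s_1$. By \eqref{zeros} at $s_1$, these zeros contribute $O(\ell)$ to $L'/L(s)$. Integrating over $[1,s_1]$ gives $L(s_1)/L(1)\ll1$ if there is no $\beta$, and $L(s_1)/L(1)\ll(1-\beta)^{-1}$ otherwise.
\end{proof}

\subsection{Unfolding and the mass near the cusps}
Call a unit vector $\varphi=\otimes_v\varphi_v\in\pi$ \emph{admissible} if $\varphi_v=\varphi_{f,v}$ at $\infty$ and at all $p\nmid\qd$, and $\varphi_p$ is fixed by $K(p^c)$ whenever $p^c\,\|\,q$. Normalize $\|\varphi_v\|=1$ for $v\mid q\infty$. Then
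\[
\prod_{v\mid q\infty}|(\kappa_v\varphi_v)(y_v)|^2\,d^\times y_v\,d\kappa_v
\]
is a probability measure on the pairs $(y,\kappa)\in\prod_{v\mid q\infty}(\Q_v^\times\times K_v)$. We write $\E$ for its expectation. Different places are independent, $\kappa$ is uniformly distributed, and $|y_p|\le p^c$ almost surely.

Consider functions on $G(\A)$ of the form
\begin{equation}\label{h}
h(u(x)a(y)\kappa)=\Psi(|y|)\chi(y)\Phi(\kappa).
\end{equation}
Here $\chi$ is the idele class character attached to a Dirichlet character modulo $N$, with $\chi_p(p)=\chi(p)$ for $p\nmid N$. The function $\Phi$ is bounded and depends only on the $\kappa_v$ with $v\mid N\infty$. Put $E_h(g)=\sum_{\gamma\in B(\Q)\backslash G(\Q)}h(\gamma g)$. When $\chi=\Phi=1$, this is the function $\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}\Psi(\Im\gamma z)$.

If $h\ge0$ or $\Psi\in C_c^\infty(\R^+)$, then for admissible $\varphi$
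\begin{equation}\label{unfold}
\int_X|\varphi|^2E_h=\frac3{\pi R}\,\E\Bigl[\frac{\chi(y)\Phi(\kappa)}{|y|}\sum_{(n,q)=1}\lambda(n)^2\chi(n)\Psi\Bigl(\frac{|y|}n\Bigr)\Bigr].
\end{equation}
Indeed, unfolding and Parseval's identity turn the left side into a constant multiple of
\[
\int_K\int_{\A^\times}|W_\varphi(a(y)\kappa)|^2h(a(y)\kappa)\,|y|^{-1}d^\times y\,d\kappa,
\]
where $W_\varphi$ is the Whittaker function. The primes $p\nmid q$ produce the sum over $n$. To find the constant, take $\chi=\Phi=1$ and $\Psi(y)=y^s$, and compare residues at $s=1$.

\begin{lem}\label{local}
Let $\varphi$ be admissible.
\begin{enumerate}
\item $\E|y_\infty|^{-1/2}\ll k^{-1/2}$.
\item If $p\,\|\,q$ and $0<|t|<1$, then
$\displaystyle \E\frac{t^{\ord_py_p}}{|y_p|}=\frac{1-1/p}{pt}\cdot\frac{1+t}{1-t/p}$.
In particular $\E|y_p|^{-1/2}\ll p^{-1/2}$.
\item If $p^c\,\|\,q$ with $c\ge1$, then $\E|y_p|^{-1/2}\ll p^{3c}$.
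\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{gamma}.

In (2), we have $\kappa_p\in K_0(p)$ with probability $1/(p+1)$, and then $\ord_py_p=i\ge0$ with probability $(1-p^{-2})p^{-2i}$. Otherwise $\kappa_p\in u(\Z_p)\mat0110K_0(p)$, and by \eqref{AL} the same law holds for $py_p$. So the expectation is $\bigl(\frac1{p+1}+\frac p{p+1}\cdot\frac1{pt}\bigr)\frac{1-p^{-2}}{1-t/p}$.

In (3), averaging over $u(p^{-j}\Z_p)$ restricts a Kirillov function to $|y|\le p^{-j}$. Also $u(x)\in K_pa(x^{-2})K_p$ for $|x|\ge1$, and $[K_p:K(p^c)]\le p^{3c}$. Given $\kappa_p$ and $j\ge0$, the probability that $|y_p|\le p^{-j}$ is therefore
\[
p^{-j}\int_{|x|\le p^j}\langle u(x)\kappa_p\varphi_p,\kappa_p\varphi_p\rangle\,dx\ll p^{3c-3j/4}
\]
by \eqref{MC}. Multiply by $p^{j/2}$ and sum over $j$.
\end{proof}

\begin{prop}\label{height}
If $\varphi$ is admissible, then $\int_X|\varphi|^2\hgt^{1/2}\ll\qd^\epsilon$.
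\end{prop}

\begin{proof}
For $x\le Q$ we have $P_x(\lambda^2)\ll P_Q(\lambda^2)\log Q/\log2x$. So \eqref{shiu} and Lemma \ref{residue} give, for all $x\ge1$,
\[
\sum_{n\le x}\lambda(n)^2\ll\qd^\epsilon Rx\Bigl(1+\frac{\log Q}{\log2x}\Bigr).
\]
Take $\chi=\Phi=1$ and $\Psi(y)=y^{1/2}\mathbf 1_{y\ge1/2}$, so that $\hgt^{1/2}\le E_h$. By \eqref{unfold} and partial summation,
\[
\int_X|\varphi|^2\hgt^{1/2}\ll\frac1R\,\E\Bigl[|y|^{-1/2}\sum_{n\le2|y|}\frac{\lambda(n)^2}{\sqrt n}\Bigr]\ll\qd^\epsilon(1+\theta\log Q),
\]
where $\theta$ is the probability that $|y|\le Q^{1/2}$. The product of the $p^c\,\|\,q$ with $c\ge2$ is at most $\qd^3$. Hence Lemma \ref{local} gives
\[
\theta\le Q^{1/4}\,\E|y|^{-1/2}\ll Q^{-1/5}\qd^{11}.
\]
If $\qd^{110}\le Q$, then $\theta\log Q\ll1$. Otherwise $\theta\log Q\le\log Q\ll\qd^\epsilon$.
\end{proof}

\section{The first inequality}

\subsection{The balanced newvector}
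Let $p^c\,\|\,q$ with $c\ge2$. Put $m_p=\lfloor c/2\rfloor=\ord_p\qd$ and $g_p=\mat01{p^{m_p}}0$. Let $V_p$ be the span of the $K_p$-translates of $\xi=g_p\varphi_{f,p}$.

\begin{lem}\label{key}
The group $K(p^c)$ acts trivially on $V_p$, and there is an orthogonal decomposition $V_p=V_p^0\oplus V_p^1$ such that
\begin{enumerate}
\item $V_p^1$ contains $\xi$ and is an irreducible representation of $B(\Z_p)$;
\item $V_p^0$ is stable under $K_0(p)$;
\item $\dim V_p^0\le\frac2{p+1}\dim V_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $m=m_p$ and $j=c-m\ge m$. From
\begin{equation}\label{conj}
g_p^{-1}\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}g_p=\begin{pmatrix}\delta&p^{-m}\gamma\\ p^m\beta&\alpha\end{pmatrix}
\end{equation}
we see that $K(p^j)$ fixes $\xi$. Being normal in $K_p$, it acts trivially on $V_p$. So the functions in $V_p$ are supported on $|y|\le p^j$ and invariant under $1+p^j\Z_p$.

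Let $V_p^0$ be the space of vectors in $V_p$ fixed by $U=u(p^{j-1}\Z_p)$, and let $V_p^1$ be its orthogonal complement. Both are stable under $K_0(p)$, which normalizes $UK(p^j)$. This proves (2).

The space $V_p^1$ consists of the functions in $V_p$ supported on $|y|=p^j$. It contains $\xi$ by \eqref{AL}, since $\varphi_{f,p}$ is supported on $\Z_p^\times$. Now $B(\Z_p)$ acts irreducibly on the space of all functions on $p^{-j}\Z_p^\times/(1+p^j\Z_p)$. Indeed, the point masses are eigenvectors of $u(\Z_p)$ with distinct characters, and $a(\Z_p^\times)$ permutes them transitively. So $V_p^1$ is this whole space, which proves (1).

For (3), note first that no nonzero vector of $V_p$ is fixed by all $K_p$-conjugates of $U$. Such vectors form a $K_p$-stable space orthogonal to the generator $\xi$.

If $j=1$, then $V_p$ is a representation of $\GL_2(\F_p)$ containing no character of the determinant. A constituent with $U$-fixed vectors is therefore a principal series or a twisted Steinberg representation. The $U$-fixed vectors make up a proportion $2/(p+1)$ or $1/p$ of its dimension, and (3) follows.

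If $j\ge2$, the additive group $M_2(\F_p)$ acts on $V_p$ through $T\mapsto1+p^{j-1}T$. The conjugates of $U$ correspond to the $p+1$ lines spanned by $\mat{-ab}{a^2}{-b^2}{ab}$, for $(a:b)\in\mathbb P^1(\F_p)$. Any three of these lines span the matrices of trace zero. So the $p+1$ projections onto their fixed spaces commute, and any three distinct ones have product zero. Their sum is thus at most twice the identity. Each has trace $\dim V_p^0$, and (3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{first}}
Subtract a constant from $\phi$, so that $\int_X\phi=0$. Then $\phi$ and its Laplacian $\Delta\phi$ are bounded. They are orthogonal to all $\chi\circ\det$, because $\det K_0(N)=\widehat\Z^\times$.

Let $r$ be the product of the primes $p\mid\qd$ with $m_p\ge\ord_pN$, and let $g=\prod_{p\mid r}g_p$. Then $\prod_{p\mid r}p^{m_p}\ge\qd/N$. By \eqref{conj}, the right translate $g\phi$ is fixed by $B_r=\prod_{p\mid r}B(\Z_p)$.

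Embed $V=\bigotimes_{p\mid r}V_p$ in $\pi$ by tensoring with the remaining components of $\varphi_f$. For a subspace $W\subset V$ with orthonormal basis $(e_i)$, define the function $\beta_W=\sum_i|e_i|^2$ on $X$. It is the image of the orthogonal projection onto $W$ under the linear map $e\otimes\overline{e'}\mapsto e\,\overline{e'}$, which is equivariant for $\prod_{p\mid r}K_p$. Put
\[
W=\bigotimes_{p\mid r}V_p^1,\qquad W_d=\bigotimes_{p\mid d}V_p^0\otimes\bigotimes_{p\mid r/d}V_p\quad(d\mid r).
\]
By Lemma \ref{key}(1) and Schur's lemma, the average of $|bg\varphi_f|^2$ over $b\in B_r$ is $\beta_W/\dim W$. By inclusion and exclusion, $\beta_W=\sum_{d\mid r}(-1)^{\omega(d)}\beta_{W_d}$. By Lemma \ref{key}(2), $\beta_{W_d}$ is fixed by $H_d=\prod_{p\mid d}K_0(p)\prod_{p\mid r/d}K_p$. Writing $\phi_d$ for the average of $g\phi$ over $H_d$, we obtain
\begin{equation}\label{identity}
D_f(\phi)=\int_X|g\varphi_f|^2\,g\phi=\frac1{\dim W}\sum_{d\mid r}(-1)^{\omega(d)}\int_X\beta_{W_d}\,\phi_d .
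\end{equation}

The function $\phi_d$ lives on $Y_0(Nd)$. The map $\phi\mapsto\phi_d$ is a product of Hecke operators, one for each $p\mid r$, and it commutes with $\Delta$. Applying \eqref{MC} at one prime after another gives, for the norm of $L^2(X)$,
\[
\|\phi_d\|+\|\Delta\phi_d\|\ll_\phi d^{1/2}\qd^{-3/8+\epsilon}.
\]
By the elliptic Sobolev inequality, $|\phi_d(z)|^2$ is bounded by a constant times the integral of $|\phi_d|^2+|\Delta\phi_d|^2$ over the hyperbolic disc of radius $1$ about $z$. This disc covers each point of $Y_0(Nd)$ at most $O(\hgt(z))$ times, and $\vol Y_0(Nd)\ll_Nd\qd^\epsilon$. Hence
\[
|\phi_d|\ll_\phi d\,\qd^{-3/8+\epsilon}\hgt^{1/2}.
\]

The space $W_d$ has an orthonormal basis of admissible vectors, so Proposition \ref{height} gives $\int_X\beta_{W_d}\hgt^{1/2}\ll\qd^\epsilon\dim W_d$. Finally, Lemma \ref{key}(3) gives
\[
\frac{\dim W_d}{\dim W}\le\prod_{p\mid d}\frac2{p-1}\prod_{p\mid r/d}\frac{p+1}{p-1}\le\frac{4^{\omega(r)}}d .
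\]
The factors $d$ cancel, and \eqref{identity} is $O_\phi(\qd^{-3/8+\epsilon})$. \qed

\section{The second inequality}

Assume \eqref{star}, write $\delta=\delta_f$, and let implied constants depend on $N$ and $\phi$. Since $\phi$ is bounded, we may suppose that $Q$ is large and $\delta\le2^{-10}$. Then $f$ has no complex multiplication. Otherwise $\lambda(p)=0$ whenever $\chi_D(p)=-1$, with $|D|\le4N$ by \eqref{CM}, and so $\delta\ge\frac12-o(1)$. Thus $\Ad\pi$ is cuspidal.

Since $|\lambda(p)^2-1|\le3\bigl||\lambda(p)|-1\bigr|$, Lemma \ref{residue} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Rlow}
R\gg(\log Q)^{-3\sqrt\delta}.
\end{equation}

\subsection{Bound for the $L$-values}
\begin{lem}\label{Lbound}
Let $\sigma$ be a fixed Dirichlet character $(r=1)$ or a fixed cuspidal representation of $G(\A)$ $(r=2)$, unramified at all $p\nmid N$. Then
\[
L(\tfrac12+it,\Ad\pi\times\sigma)\ll_\sigma(1+|t|)^2Q^{r/2}\mathcal L,\qquad\text{where }\mathcal L=(\log Q)^{(9\delta-1)/2}.
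\]
\end{lem}

\begin{proof}
Let $A(n)$, $\lambda_\sigma(n)$ and $b(n)$ be the Dirichlet coefficients attached to $\Ad\pi$, $\sigma$ and $\Ad\pi\times\sigma$. We have $|A|\le\tau^2$, with $A(p)=\lambda(p)^2-1$ for $p\nmid q$ and $A(p)=1/p$ for $p\mid q'$. So $P_Q(A^2)\ll\mathcal L^2$. Put $\Theta(x)=(x/Q^r+Q^r/x)^{1/8}$. By Cauchy--Schwarz, \eqref{shiu}, \eqref{slow} and the Rankin--Selberg bound $\sum_{n\le x}|\lambda_\sigma(n)|^2\ll x$,
\[
\sum_{n\le x}|A(n)\lambda_\sigma(n)|\ll x\,\Theta(x)\mathcal L .
\]
Write $n=n_1n_2$, where $n_1$ is the product of the primes $p\nmid N$ with $p\,\|\,n$. Then $b(n_1)=A(n_1)\lambda_\sigma(n_1)$, and $b(n_2)\ll n_2^{1/8}$ by the bounds of Deligne and \cite{KS}. Also $\Theta(x/n_2)\le n_2^{1/8}\Theta(x)$. Since $n_2$ is squarefull away from $N$,
\begin{equation}\label{bsum}
\sum_{n\le x}|b(n)|\ll x\,\Theta(x)\mathcal L\sum_{n_2}n_2^{-3/4}\ll x\,\Theta(x)\mathcal L .
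\end{equation}

The function $L(s,\Ad\pi\times\sigma)$ is entire, because $\Ad\pi$ is cuspidal. The conductor of $\Ad\pi$ is $p^2$ at $p\mid q'$, bounded at $p\mid N$, and $\asymp k^2$ at $\infty$. So the analytic conductor at $\frac12+it$ is $O(Q^{2r}(1+|t|)^6)$. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} gives
\[
L(\tfrac12+it,\Ad\pi\times\sigma)\ll\sum_n\frac{|b(n)|}{\sqrt n}\Bigl(1+\frac n{Q^r(1+|t|)^3}\Bigr)^{-1}.
\]
Summing over dyadic ranges with \eqref{bsum} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{second} for cusp forms}
By linearity we may take $\phi$ to be a unit pure tensor, fixed by $\SO(2)K_0(N)$, in a cuspidal representation $\sigma$. We bound the local integrals in \eqref{ichino}.

For $p\mid N$ all three vectors have bounded level, so \eqref{MC} gives $I_p\ll\sum_{m\ge0}p^{m-9m/8}\ll1$. At $\infty$, the formal degree of $\pi_\infty$ is proportional to $k-1$, so
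\[
|I_\infty|\le\int_{G(\R)}|\langle g\varphi_{f,\infty},\varphi_{f,\infty}\rangle|^2dg\ll1/k .
\]
For $p\mid q'$ we use \eqref{steinberg}. Since $L(s,\pi\times\pi\times\sigma)=L(s,\sigma)L(s,\Ad\pi\times\sigma)$, Lemma \ref{Lbound} and \eqref{Rlow} give
\[
|D_f(\phi)|^2\ll\frac{|L(\frac12,\Ad\pi\times\sigma)|}{QR^2}\ll\frac{\mathcal L}{R^2}\ll(\log Q)^{-1/2+11\sqrt\delta}.
\]
This is stronger than required. \qed

\subsection{Proof of Theorem \ref{second} for incomplete Eisenstein series}
An incomplete Eisenstein series at any cusp of $Y_0(N)$ has the form $E_h$. Here $h$ is $\Psi(|y|)$, with $\Psi\in C_c^\infty(\R^+)$, times a function on the finite set of cusps
\[
u(\A)B(\Q)a(\R^+)\backslash G(\A)/\SO(2)K_0(N).
\]
Left translation by $a(\widehat\Z^\times)$ acts on this set through $(\Z/N)^\times$. Decomposing into characters, we may assume that $h$ has the form \eqref{h}.

Put $\hat\Psi(s)=\int_0^\infty\Psi(y)y^{-s-1}dy$. By \eqref{unfold} and Mellin inversion,
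\[
\int_X|\varphi_f|^2E_h=\frac3{\pi R}\int_{(2)}\hat\Psi(s)\mathcal Z(s)\frac{ds}{2\pi i},
\qquad
\mathcal Z(s)=\E\bigl[\chi(y)|y|^{s-1}\Phi(\kappa)\bigr]\sum_{(n,q)=1}\frac{\lambda(n)^2\chi(n)}{n^s}.
\]
Let $t_p=\chi(p)p^{-s}$. The factor of $\mathcal Z$ at $p\nmid q$ is $(1+t_p)L_p(s,\Ad\pi\times\chi)$. By Lemma \ref{local}(2), the factor at $p\mid q'$ is the same expression times $(1-1/p)/(pt_p)$. Therefore
\[
\mathcal Z(s)=J(s)\,\frac{L^{(N)}(s,\chi)}{L^{(N)}(2s,\chi^2)}\,L^{(N)}(s,\Ad\pi\times\chi),
\]
where
\[
J(s)=\E\Bigl[\Phi(\kappa)\prod_{v\mid N\infty}\chi_v(y_v)|y_v|^{s-1}\Bigr]\prod_{p\mid q'}\frac{1-1/p}{pt_p}.
\]
By Lemma \ref{local}(1) and (3), this expectation converges absolutely for $\frac12\le\Re s\le2$, and $J(\frac12+it)\ll Q^{-1/2}$.

Move the contour to $\Re s=\frac12$. The quotient of Dirichlet $L$-functions grows at most polynomially, and $\hat\Psi$ decays rapidly. We cross a pole only when $\chi=1$, at $s=1$, and it contributes $\frac3\pi\hat\Psi(1)\int_K\Phi=\int_XE_h$. When $\chi\ne1$ we have $\int_XE_h=0$. In both cases Lemma \ref{Lbound} and \eqref{Rlow} give $D_f(E_h)\ll\mathcal L/R\ll(\log Q)^{-1/2+8\sqrt\delta}$. \qed

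\section{The third inequality}

\subsection{Proof of Theorem \ref{third}}
We have $\mu(\phi)=0$, and by complex conjugation we may take $l>0$. Scale $f$ so that
\[
F(z):=y^k|f(z)|^2=\Bigl|\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}w(ny)e^{2\pi inx}\Bigr|^2 .
\]
Rankin's formula then reads $\mu_f(1)=\vol(Y_0(q))\operatorname{res}_{s=1}\sum_n\lambda(n)^2n^{-s}$, so $\mu_f(1)\ge qR$.

For $d\mid q'$, the function $F$ is invariant under an Atkin--Lehner matrix $\mathcal W_d$ of determinant $d$ \cite{AL}. The matrices $d^{-1}\mathcal W_d\mat1b0d$, with $d\mid q'$ and $b\bmod d$, lie in $\Gamma_0(N)$. Their bottom rows reduce to $(1:b)$ modulo $p\mid d$ and to $(0:1)$ modulo $p\mid q'/d$. So they represent $\Gamma_0(q)\backslash\Gamma_0(N)\cong\mathbb P^1(\Z/q')$. Unfolding $\phi$ gives
\begin{align*}
\mu_f(\phi)&=\int_0^\infty\!\!\int_0^1\Psi(y)e^{2\pi ilx}\sum_{d\mid q'}\sum_{b\bmod d}F\Bigl(\frac{z+b}d\Bigr)\frac{dx\,dy}{y^2}\\
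&=\sum_{d\mid q'}\sum_{\substack{n\ge1\\ n'=n+dl}}\lambda(n)\lambda(n')\frac d{\sqrt{nn'}}\int_0^\infty\Psi(y)\,w\Bigl(\frac{ny}d\Bigr)w\Bigl(\frac{n'y}d\Bigr)\frac{dy}{y^2}.
\end{align*}
By \eqref{gamma} with $s=\pm1$, we have for $t>0$
\[
\frac1t\int_0^\infty|\Psi(y)|\,w(ty)^2\frac{dy}{y^2}\ll\frac1t\min\Bigl(\frac tk,\frac kt\Bigr)\ll\frac1k\Bigl(1+\frac tk\Bigr)^{-2}.
\]
Using this with $t=n/d$ and $t=n'/d$, the Cauchy--Schwarz inequality gives
\[
D_f(\phi)\ll\frac1{QR}\sum_{d\mid q'}S_d,\qquad S_d=\sum_{n\ge1}|\lambda(n)\lambda(n+dl)|\Bigl(1+\frac n{dk}\Bigr)^{-2}.
\]

If $dk\ge Q^{1/2}$, apply \eqref{sieve} and \eqref{slow} with $x=2^idkl$ for $i\ge0$. This gives $S_d\ll dk(\log Q)^\epsilon P_Q(|\lambda|)^2$. By the divisor bound the remaining $S_d$ sum to $O(Q^{2/3})$, which is negligible because $P_Q(|\lambda|)\gg1/\log Q$. Since $\sum_{d\mid q}d\ll q(\log Q)^\epsilon$, Lemma \ref{residue} yields
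\[
D_f(\phi)\ll(\log Q)^\epsilon\frac{P_Q(|\lambda|)^2}{P_Q(\lambda^2)}=(\log Q)^\epsilon\exp\Bigl(-\sum_{p\le Q}\frac{(|\lambda(p)|-1)^2}p\Bigr).
\]
The right side is $O((\log Q)^{-\delta_f+\epsilon})$. \qed

\subsection{Proof of Theorem \ref{main}}
Put $\nu_f=\mu_f/\mu_f(1)$. It suffices to show that every sequence with $Q\to\infty$ has a subsequence along which $\nu_f\to\mu/\mu(1)$. All of these are probability measures, so convergence on $C_c^\infty(Y_0(N))$ implies convergence on bounded continuous functions. If $\qd$ is unbounded, Theorem \ref{first} provides the subsequence.

Suppose that $\qd$ is bounded. Let $M$ be the largest divisor of $q$ composed of primes dividing $N\qd$. Then $N\mid M$ and $M\le N\qd^3$, so we may assume that $M$ is constant. Pulling $\phi$ back to $Y_0(M)$ does not change $D_f(\phi)$. We may therefore replace $N$ by $M$, and \eqref{star} holds.

The function $\hgt$ is proper on $Y_0(N)$, so by Proposition \ref{height} the measures $\nu_f$ are tight. Pass to a subsequence along which $\nu_f$ converges weakly to a probability measure $\nu$, and $\delta_f$ converges to some $\delta$.

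If $\delta=0$, Theorem \ref{second} shows that $\nu$ agrees with $\mu/\mu(1)$ on Maass cusp forms and incomplete Eisenstein series. The uniform closure of their span contains $C_c(Y_0(N))$ \cite{Iw}, so $\nu=\mu/\mu(1)$.

If $\delta>0$, lift $\nu$ to a $\Gamma_0(N)$-invariant Radon measure $\tilde\nu$ on $\HH$. By Theorem \ref{third},
\[
\int_{\Gamma_\infty\backslash\HH}\Psi(y)e^{2\pi ilx}\,d\tilde\nu=0\qquad(l\ne0,\ \Psi\in C_c^\infty(\R^+)).
\]
Hence $\tilde\nu$ is invariant under the group $u(\R)$ of horizontal translations. It is then also invariant under the conjugate of $u(\R)$ by $\mat10N1$. Two distinct one-parameter unipotent subgroups generate $\SL_2(\R)$. So $\tilde\nu$ is a multiple of $\mu$, and again $\nu=\mu/\mu(1)$. \qed

\end{document}
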